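\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Zeros of Hermite Wronskians]{Zeros of Hermite Wronskians and poles of rational solutions of Painlev\'e systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
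The Hermite-type rational solutions of the Noumi--Yamada systems are built from Wronskians of Hermite polynomials indexed by cyclic Maya diagrams. The zeros of these Wronskians fill two-dimensional regions, whose asymptotic description has been confined to cases that reduce to a scalar Painlev\'e equation.

We determine the limiting distribution of the zeros for every period, shift and signature. This covers all rational solutions of all $A_{2n}$ systems, and the dilations of an arbitrary Young diagram. The spectral curve of the dressing chain converges to a hyperelliptic Boutroux curve, which we characterize uniquely. The density of zeros is four times the Bergman kernel of this curve at infinity.
\end{abstract}

\maketitle

\section{Introduction}

The poles of rational solutions of the Painlev\'e equations form regular two-dimensional patterns. For $\mathrm{P_{IV}}$ they are the zeros of generalized Hermite and generalized Okamoto polynomials, which Clarkson \cite{Cla} found to fill curvilinear rectangles and triangles. Both families consist of Wronskians of Hermite polynomials. There is such a Wronskian for every Young diagram, and Felder, Hemery and Veselov \cite{FHV} raised the problem of relating its zeros to the diagram.

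General Hermite Wronskians belong to the $A_{p-1}$ systems of Noumi and Yamada \cite{NY}, or equivalently to the $p$-cyclic dressing chains of Veselov, Shabat and Adler \cite{VS,Adl}. G\'omez-Ullate, Grandati and Milson \cite{GGM1} describe a rational solution for each cycle of Maya diagrams, and they proved in \cite{GGM2} that for odd $p$ there are no others. As they point out there, the patterns for higher periods are much richer than those of $\mathrm{P_{IV}}$, and had been explored only numerically \cite{CGGM}.

For $p=3$ the asymptotics are well understood. Buckingham \cite{Buc} found the region occupied by the zeros of the generalized Hermite polynomials, Masoero and Roffelsen \cite{MR} located the zeros and obtained their density, and Buckingham and Miller \cite{BM} treated all families of rational solutions of $\mathrm{P_{IV}}$. A family for $\mathrm{P_V}$ is studied in \cite{BB}. For general partitions there are results when a single row grows \cite{KM}, or when the $2$-core grows and the quotient is fixed \cite{BDS}. To our knowledge, even the existence of a limiting distribution has been open for the higher systems, for instance for the dilations of a diagram with two distinct row lengths.

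We solve this problem for all periods. After rescaling, the transfer matrix of the dressing chain at a point $z$ has a spectral curve $y^2-t(E;z)y+P(E)=0$. We prove that this curve has a limit as the diagram grows. If the limit is birational to $Y^2=Q_z(E)$, with $Q_z$ monic and squarefree of degree $2\gamma+1\ge3$, then the density of zeros at $z$ is
\begin{equation}\label{eq:density}
 \varpi(z)=8\left(\min_{a}\int_\C\frac{|a(E)|^2}{|Q_z(E)|}\,dA(E)\right)^{-1},
\end{equation}
where $a$ runs over monic polynomials of degree $\gamma-1$ and $dA$ is area. If $\gamma=0$ the density is $\varpi(z)=0$. The precise statement is Theorem~\ref{thm:main}. It concerns the distribution of the zeros and does not locate individual zeros, as \cite{MR} does for rectangles.

The analysis of $\mathrm{P_{IV}}$ in \cite{BM,MR} requires the topology of the Stokes graph in each region of the $z$-plane, which is hard to control for general $p$. We work instead with the difference equation in $E$ defined by the chain. Its periodic coefficients include a field of rational functions $\C(q)$, and the growth rates of its solutions define a family of non-archimedean norms on $\C(q)^2$. The maximum principle determines this family, and no Stokes graph is needed. The view of WKB limits as harmonic maps to trees of norms comes from the theory of differential equations; see \cite{KNPS}. Curves with imaginary periods, and the variation of those periods, are standard in Whitham theory and in Riemann--Hilbert asymptotics \cite{Kri,Ber}.

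Section~\ref{sec:chains} fixes the scaling and states the main theorem. Section~\ref{sec:est} contains a priori estimates. In Section~\ref{sec:norms} we introduce admissible norms and use them to characterize the limiting curve. Section~\ref{sec:density} shows that this curve is Lipschitz in $z$ and derives \eqref{eq:density}. Examples, and an extension to non-cyclic sequences, are given in Section~\ref{sec:ex}.

\section{Dressing chains and spectral curves}\label{sec:chains}

A Maya diagram is a set $M\subset\Z$ that contains all sufficiently negative integers and no sufficiently positive ones. The flip at $m$ inserts $m$ if it is absent and removes it if it is present. The diagram is $(p,k)$-cyclic if some $p$ flips turn it into $M+k$. As in \cite{GGM1}, it is enough to take $k\geq1$.

Let $N$ be a large integer, $\hbar=1/(2N)$, and $L>1$ a constant. Call $M$ \emph{bounded} if $\Z_{<0}\subset M\subset(-\infty,LN)$. Let $m_1<\dots<m_n$ be the non-negative elements of such a diagram, and let $\tau_M(z)$ be the monic multiple of the Wronskian of the polynomials $H_{m_j}(\sqrt{2N}z)$. Counting zeros with multiplicity, set
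\[
 \nu_M=\frac1{N^2}\sum_{\tau_M(\zeta)=0}\delta_\zeta,\qquad
 \cC_M=\frac{\tau_M'}{N^2\tau_M},\qquad
 U_M=z^2+\frac nN-\hbar-\frac12\cC_M'.
\]
The polynomial $\tau_M$ is even or odd, has degree at most $L^2N^2$, and is unchanged by translation of $M$.

We recall the Darboux--Crum formulas \cite{GGM1,GGM2} in this scaling. If $M'$ is the flip of $M$ at $m\geq0$, put
\begin{equation}\label{eq:w}
 w=\mp z+\hbar\,(\log\tau_{M'}/\tau_M)',
\end{equation}
with the upper sign for an insertion. Then
\begin{equation}\label{eq:ric}
 \hbar w'+w^2=U_M-m/N,\qquad -\hbar w'+w^2=U_{M'}-m/N .
\end{equation}
The operator $\hbar\partial_z-w$ sends solutions of $-\hbar^2\psi''+U_M\psi=E\psi$ to solutions of the equation for $M'$. It acts on the column $(\psi,\hbar\psi')$ by the matrix $\cD(w,m/N)$, where
\[
 \cD(w,e)=\begin{pmatrix}-w&1\\ w^2+e-E&-w\end{pmatrix}.
\]
Note that $\det\cD(w,e)=E-e$ and $\cD(-w,e)\cD(w,e)=e-E$.

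\begin{definition}
A \emph{cyclic sequence with limit data} $(c_i,e_i)\in\Z/k\Z\times[0,L)$, $0\le i<p$, is a sequence of Maya diagrams $M_N$, $N\to\infty$, such that $M_N$ is turned into $M_N+k$ by flips at sites $\mu_0,\dots,\mu_{p-1}\geq0$ with
\[ \mu_i\equiv c_i \pmod k,\qquad \mu_i/N\to e_i .\]
Neither the $\mu_i$ nor the $e_i$ need be distinct.
\end{definition}

Every sequence of $(p,k)$-cyclic diagrams of unbounded size has a subsequence of this form, after translation and a choice of scale. An integer $m$ lies in $M_N$ exactly when an odd number of the $\mu_i$ satisfy $\mu_i\equiv m \pmod k$ and $\mu_i>m$. Hence every residue class contains an odd number of flips, $p\equiv k\pmod 2$, and $M_N$ is bounded for large $N$. The residue classes occupied near $Nx$ are
\[ I(x)=\bigl\{c\in\Z/k\Z:\ \#\{i: c_i=c,\ e_i>x\}\text{ is odd}\bigr\}.\]
We put
\[
 \rho=\frac1k\int_0^\infty|I(x)|\,dx=\lim\frac nN,\qquad
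 \Lambda(E)=\frac1k\int_0^\infty\log|E-x|\,|I(x)|\,dx .
\]

The functions $w_0,\dots,w_{p-1}$ attached by \eqref{eq:w} to the successive flips form the rational solution of the dressing chain. Its transfer matrix is
\[ T_N(E)=\cD(w_{p-1},\mu_{p-1}/N)\cdots\cD(w_0,\mu_0/N).\]
The trace $t_N(E;z)=\tr T_N$ generates the integrals of the chain with zero shift \cite{VS}. The determinant $P_N$ tends to $P(E)=\prod_i(E-e_i)$. We write $\nu_N,\cC_N$ for $\nu_{M_N},\cC_{M_N}$, and let $\C_k=\C$ for odd $k$ and $\C_k=\C\setminus\{0\}$ for even $k$.

\begin{theorem}\label{thm:main}
Let $M_N$ be a cyclic sequence. There is a polynomial $t(E;z)$ in $E$, which depends only on the limit data and whose coefficients are locally Lipschitz in $z\in\C_k$, with the following properties.
\begin{enumerate}
\item The coefficients of $t_N$ converge to those of $t$ in measure on compact sets.
\item For each $z\in\C_k$, all periods of $E\,dy/y$ on the normalization of the curve
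\begin{equation}\label{eq:curve} y^2-t(E;z)\,y+P(E)=0\end{equation}
are purely imaginary.
\item Let $Q_z$ be the monic squarefree polynomial whose roots are the roots of odd multiplicity of $R=t^2/4-P$, and define $\varpi$ by \eqref{eq:density}. Then
\[ \nu_N\longrightarrow\nu=m_0\,\delta_0+\varpi(z)\,dA(z)\]
against bounded continuous functions. Here $m_0=0$ for odd $k$, and for even $k$
\[ m_0=\frac1{2k^2}\Bigl(\int_0^\infty\sum_{c\in I(x)}(-1)^c\,dx\Bigr)^2 .\]
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:norm} below specifies which of the curves satisfying (2) occurs. The Cauchy transform of $\nu$ can be read off from one coefficient of $t$, as follows. Put
\[ \kappa^2=-E,\qquad \eps=k/N,\qquad g=\lfloor (p-1)/2\rfloor,\]
and let $\sigma_1,\sigma_2$ be the first two elementary symmetric functions of the $e_i$. Denote by $t_j$ the coefficient of $\kappa^{2(g-j)}$ in $t_N$ or $t$, with $t_1=0$ if $g=0$.

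\begin{proposition}\label{prop:trace}
For odd $p$, the polynomial $t_N$ has degree at most $g$, $t_0=2kz$, and
\[ \cC_N=\frac2k\,t_1-\frac23(k^2-1)z^3-2(\sigma_1-\rho)z+o(1).\]
For even $p$, its leading term is $2\kappa^p$, $t_0=k^2z^2+\sigma_1+o(1)$, and
\[ \cC_N=\frac{2}{k^2z}\Bigl(t_1+\frac{\sigma_1^2}4-\sigma_2\Bigr)-\frac16(k^2-4)z^3-(\sigma_1-2\rho)z+o(1).\]
The errors are locally uniform on $\C_k$. The leading term of $t_N^2/4-P_N$ is $B_0^2\kappa^{4g+2}$, where $B_0=1$ for odd $p$ and $B_0=kz$ for even $p$.
\end{proposition}

\begin{proof}
Write $U=U_{M_N}$ and let $(A,B)$ be the first row of $T_N$. The second row is $(\hbar A'+(U-E)B,\ A+\hbar B')$. We have $\sum w_i=-kz$. Expanding $\prod(\hbar\partial_z-w_i)$ therefore gives the stated leading terms of $t_N$, and $B=B_0\kappa^{2g}+B_1\kappa^{2g-2}+\cdots$. Since $U_{M_N+k}=U+\eps$,
\[ \hbar T_N'=\begin{pmatrix}0&1\\U+\eps-E&0\end{pmatrix}T_N-T_N\begin{pmatrix}0&1\\U-E&0\end{pmatrix},\]
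so that $t_N'=2kB$. Eliminating $A$ from the determinant, we obtain
\[ \tfrac14t_N^2-P_N=(\kappa^2+U+\tfrac12\eps)B^2+\tfrac14\hbar^2B'^2-\tfrac12\hbar^2BB'' .\]
The top coefficient gives the last assertion, and the value of $t_0$ for even $p$. For the rest of the proof let $\sigma_1,\sigma_2$ refer to the numbers $\mu_i/N$. The coefficient of $\kappa^{4g}$ gives
\begin{align*}
 t_1'/k&=k^2z^2+\sigma_1-U-\eps/2 &&(p\text{ odd}),\\
 z^2(t_1/z)'&=t_0^2/4-\sigma_2-k^2\hbar^2/4-k^2z^2(U+\eps/2)&&(p\text{ even}).
\end{align*}
Now insert the definition of $U$ and integrate. The $w_i$ are odd, so $t_N$ has the parity of $p$ as a function of $z$. As $\cC_N$ is odd, the constant of integration is zero.
\end{proof}

\section{Estimates for Hermite $\tau$-functions}\label{sec:est}

We begin with two bounds that hold for all bounded diagrams.

\begin{lemma}\label{lem:Lp}
For every compact $\cK\subset\C$, the function \eqref{eq:w} of any flip between bounded diagrams satisfies $\int_\cK|w|^{3/2}dA\le C(\cK,L)$.
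\end{lemma}

\begin{proof}
The Beurling transform is of weak type $(1,1)$ \cite[Chapter II]{Ste}. Spreading each point mass over a small disc and letting the radii tend to zero, we see that the set where $|\cC_M'|=|\int(z-\zeta)^{-2}d\nu_M(\zeta)|$ exceeds $s$ has area at most $CL^2/s$. Hence $\int_\cK|U_M|^{3/4}dA$ is bounded. By \eqref{eq:ric}, $2w^2=U_M+U_{M'}-2m/N$.
\end{proof}

\begin{lemma}\label{lem:tight}
If $M$ is bounded, then $\int_{\C\setminus\{0\}}\bigl|\log|\zeta|\bigr|\,d\nu_M\le C(L)$. For a cyclic sequence, $\nu_N(\{0\})\to m_0$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the partition of $M$. Its hook lengths are at most $LN$. The Schur function representation \cite[Theorem 1]{GGM1} reads $\tau_M=(2\sqrt N)^{-|\lambda|}H(\lambda)s_\lambda$. Here $H(\lambda)$ is the product of the hook lengths, and $s_\lambda$ is evaluated at the power sums $(2\sqrt Nz,-1,0,\dots)$. For $|z|=1$, Cauchy's identity gives $\sum_\lambda N^{|\lambda|}|s_\lambda|^2=e^{9N^2/2}$. Thus $|\tau_M|\le e^{CN^2}$ on the unit circle, and Jensen's formula bounds $\int\log^+|\zeta|\,d\nu_M$.

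Let $\bar\lambda$ be the $2$-core of $\lambda$. By \cite[Theorem 1]{BDS}, the zero at the origin has order $|\bar\lambda|$, and $\prod_{\zeta\ne0}|2\sqrt N\zeta|$ is the product of the odd hook lengths of $\lambda$ divided by $H(\bar\lambda)$. There are $(|\lambda|+|\bar\lambda|)/2$ odd hooks, and each length occurs at most once in a row. Therefore
\[ \prod_{\zeta\neq0}|\zeta|\geq(2L)^{-|\lambda|}\prod_{h\le N}(h/N)^{LN}\geq e^{-CN^2},\]
which proves the first claim. Finally $|\bar\lambda|=d(d+1)/2$, where $d$ is the number of odd $m_j$ minus the number of even $m_j$ \cite{BDS}. This gives the second.
\end{proof}

Build $M_N$ from $\Z_{<0}$ by inserting $m_1,\dots,m_n$, and let $v_1,\dots,v_n$ be the corresponding functions \eqref{eq:w}. Then $\cC_N=\frac2N\sum_j(v_j+z)$. By Lemma~\ref{lem:Lp}, both $\cC_N$ and
\[ Z_N=1+\frac1N\sum_j|v_j|+\sum_i|w_i| \]
are bounded in $L^{3/2}_{\rm loc}$. Call $z\in\C_k$ \emph{good} if $\liminf Z_N(z)<\infty$. By Fatou's lemma, almost every point is good.

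We next introduce the solutions of the linear problem. Let
\[ \Phi(s)=2zs-\tfrac12s^2-z^2-E\log s .\]
Let $\Psi(E)$ be the matrix whose two columns are the integrals
\[ \int e^{N\Phi(s)}\binom{1}{s-z}\frac{ds}s \]
over $\R+i$ and $\R-i$ respectively, taken from left to right with the principal logarithm. It is entire in $E$, and is $O(e^{CN})$ on compact sets. Its columns have the form $(\psi,\hbar\psi')$, where
\[ -\hbar^2\psi''+(z^2-\hbar)\psi=E\psi,\qquad(\hbar\partial_z+z)\psi(E)=\psi(E-1/N).\]
At $E=m/N$ with $m\in\Z$, the two functions $\psi$ differ by a residue. This residue is zero for $m<0$, and is a multiple of $\psi_m=e^{-Nz^2}H_m(\sqrt{2N}z)$ for $m\geq0$. Evaluating the Wronskian at $z=0$ gives
\[ \det\Psi=-i(2\pi)^{3/2}N^{NE-1/2}/\Gamma(NE+1).\]

The operator $A_M=(\hbar\partial_z-v_n)\cdots(\hbar\partial_z-v_1)$ is determined by its leading term and its kernel, which is spanned by the $\psi_{m_j}$. In particular it does not depend on the order of insertion, and $A_{M+k}=A_M(\hbar\partial_z+z)^k$. Set
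\[ G_N=\cD(v_n,m_n/N)\cdots\cD(v_1,m_1/N),\qquad Y_N=G_N\Psi .\]
These observations show that
\begin{equation}\label{eq:cols}
 \text{the two columns of $Y_N(m/N)$ are equal for every $m\in M_N$,}
\end{equation}
and that
\begin{equation}\label{eq:diff}
 T_N(E)Y_N(E)=\Pi_N(E)\,Y_N(E-\eps).
\end{equation}
Here $\Pi_N=\prod(\mu_i/N-E)$, the product being over the $(p-k)/2$ flips that are removals. By Stirling's formula, locally uniformly off the real axis,
\begin{equation}\label{eq:det}
 N^{-1}\log|\det Y_N|\to V(E):=\Re(E-E\log E)+\Lambda(E).
\end{equation}
Write $\partial$ for the Wirtinger derivative in $E$. Taking determinants in \eqref{eq:diff}, we find that $\Pi_N$ tends to the polynomial $\Pi\sim\kappa^{p-k}$ defined by
\begin{equation}\label{eq:Pi}
 P/\Pi^2=e^{-2k\partial V}=E^ke^{-2k\partial\Lambda}.
\end{equation}

The function $q=e^{2\pi iNE/k}$ has period $\eps$. So $Y_Nu$ solves \eqref{eq:diff} for every $u=(u_1,u_2)\in\C(q)^2$. Put $\chi(E)=-2\pi\Im E/k$, so that $|q|=e^{N\chi}$. For $E\notin\R$, the formula
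\[ \log|f|_E=\lim N^{-1}\log|f(q)| \]
defines a non-archimedean absolute value on $\C(q)$. For a non-zero Laurent polynomial $f=\sum f_mq^m$ we have
\begin{equation}\label{eq:convex}
 \log|f|_E=\max\{m\chi(E):f_m\neq0\},
\end{equation}
which extends subharmonically across $\R$.

For large $|E|$ the critical points of $\Phi$ are $s(\pm\kappa)$, where
\[ s(\kappa)=z+\kappa\sqrt{1+z^2/\kappa^2}=\kappa\, e^{\theta^0/k},\qquad \theta^0=k\operatorname{arcsinh}(z/\kappa).\]
We cover a neighbourhood $|E|>r_0$ of infinity by two sectors, each with a choice of $\kappa$ and two linear forms:
\begin{align*}
 \Omega_1&:\ |\arg E|<3\pi/4,&&\Im\kappa>0,&&\ell^0_1=u_1,&&\ell^0_2=u_2;\\
 \Omega_2&:\ |\arg(-E)|<\pi/3,&&\Re\kappa>0,&&\ell^0_1=u_1+u_2,&&\ell^0_2=u_1+q^ku_2 .
\end{align*}
Let $S^0_1=\Re\Phi(s(\kappa))$ and $S^0_2=\Re\Phi(s(-\kappa))$. The logarithms are principal, except that $\arg s(-\kappa)$ is taken near $\pi$ on $\Omega_2$.

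\begin{lemma}\label{lem:infty}
There is $r_0>2L$, locally uniform in $z$, such that for non-real $E$ in either sector
\[ \vp^0_E(u):=\lim N^{-1}\log\|\Psi u\|=\max_{j=1,2}\bigl(S^0_j(E)+\log|\ell^0_j(u)|_E\bigr).\]
Moreover, for $u\neq0$,
\begin{equation}\label{eq:apriori}
 \bigl|N^{-1}\log\|Y_Nu\|-\vp^0_E(u)-\tfrac12\Lambda(E)\bigr|\le CZ_N(z)|E|^{-1/2}+o(1).
\end{equation}
If $Z_N(z)$ is bounded, then $Y_N=O(e^{CN})$ on compact sets of $E$.
\end{lemma}

\begin{proof}
Let $s_0$ be one critical point and $s_1=2z-s_0$ the other. Then $s_0s_1=E$ and $\Phi'=-(s-s_0)(s-s_1)/s$.

On $\Omega_1$, move the contours to the horizontal lines $s=s_0+x$. There
\[ \frac{d}{dx}\Re\Phi=-x\,\Re\Bigl(1+\frac{s_0}s-\frac{2z}s\Bigr),\qquad \Re\frac{s_0}{s}\geq\frac12-\frac{|s_0|}{2|\Im s_0|}.\]
Since $\cos(3\pi/8)>1/3$, the derivative has the sign of $-x$ when $r_0$ is large.

On $\Omega_2$ the integrals converge at $s=0$. The columns of $\Psi$ are then $\Psi_++\Psi_-$ and $\Psi_++q^k\Psi_-$, where $\Psi_\pm$ are the integrals over the half-lines $\arg s=0,\pi$. Rotate these to the rays $s=s_0x$, $x>0$. On them $\frac d{dx}\Re\Phi=(1-x)\Re(s_0^2-E/x)$ has the sign of $1-x$.

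Laplace's method applies in both cases. The vectors $(1,s(\pm\kappa)-z)$ are independent, so the first formula follows.

In the norm $\max(|a|,|b/\kappa|)$ on columns $(a,b)$, we have
\[ \|\cD(v,e)\|\le|\kappa|\bigl(1+(|v|+\sqrt L)/|\kappa|\bigr)^2\qquad(0\le e\le L).\]
Hence $\|G_N\|\le|\kappa|^n\exp(CNZ_N/|\kappa|)$. Together with $\|G_N^{-1}\|\le2\|G_N\|/|\det G_N|$ and $\Lambda=\rho\log|E|+O(|E|^{-1})$, this proves \eqref{eq:apriori}. The last claim follows from the maximum principle for the polynomial $G_N$.
\end{proof}

\section{Admissible norms}\label{sec:norms}

For real $x\notin\{e_i\}$ put
\[ \pi_x(q)=\prod_{c\in I(x)}(q-e^{2\pi ic/k}).\]
Let $\cL(x)$ be the $\C[q,q^{-1}]$-module with basis $(1,0)$ and $(1,-1)/\pi_x$. Its dual $\cL^*(x)$ consists of the forms $au_1+bu_2$ with Laurent polynomials $a\equiv b\pmod{\pi_x}$. Near $x$, both $V$ and $\log|\pi_x|_E$ differ from $\pi|I(x)||\Im E|/k$ by a harmonic function. Thus
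\begin{equation}\label{eq:harm}
 V-\log|\pi_x|_E\quad\text{is harmonic near }x.
\end{equation}

\begin{definition}
An \emph{admissible norm} at $z$ is a family of functions $\vp_E:\C(q)^2\to[-\infty,\infty)$, $E\in\C\setminus\R$, with the following properties.
\begin{itemize}
\item[(A1)] Every $E_0\in\C$ outside a finite set is the centre of a disc on which
\[ \vp_E(u)=\max_{j=1,2}\bigl(S_j(E)+\log|\ell_j(u)|_E\bigr).\]
Here $S_1,S_2$ are harmonic on the disc, and $\ell_1,\ell_2$ are independent linear forms. If $E_0$ is real, they form a basis of $\cL^*(E_0)$.
\item[(A2)] For $E$ in a bounded set, $\vp_E(u)-\max_j\log|u_j|_E$ is bounded uniformly in $E$ and $u\neq0$.
\item[(A3)] As $E\to\infty$, $\vp_E(u)-\vp^0_E(u)-\frac12\Lambda(E)\to0$ uniformly in $u\neq0$.
\end{itemize}
\end{definition}

The definition involves only $z$ and the limit data.

\begin{theorem}\label{thm:norm}
At every good point $z$ there is exactly one admissible norm. There is a polynomial $t(E;z)$ such that the functions
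\begin{equation}\label{eq:roots} y_j=\Pi\,e^{-2k\partial S_j},\qquad j=1,2,\end{equation}
of every representation {\rm(A1)} are the two roots of \eqref{eq:curve}. Moreover $t_N(\,\cdot\,;z)\to t(\,\cdot\,;z)$ along every sequence on which $Z_N(z)$ is bounded.
\end{theorem}

We need some linear algebra and two lemmas. Fix $E$, and suppose that $\vp=\max_\alpha(S_\alpha+\log|\ell_\alpha|)$ for a finite spanning set of linear forms. Choose $\alpha,\beta$ to maximize
\[ S_\alpha+S_\beta+\log|\det(\ell_\alpha,\ell_\beta)|.\]
By Cramer's rule, all other terms can be dropped from $\vp$. The maximal value therefore equals
\[ \vol\vp:=\min_{u,u'}\bigl(\vp(u)+\vp(u')-\log|\det(u,u')|\bigr),\]
where the minimum is over all bases. A basis that attains the minimum is orthogonal:
\begin{equation}\label{eq:orth}
 \vp(au+bu')=\max\bigl(\vp(u)+\log|a|,\ \vp(u')+\log|b|\bigr).
\end{equation}
Indeed, the lower bound follows by pairing $au+bu'$ with $u'$ and with $u$. A direct computation in the two sectors gives $\vol(\vp^0+\Lambda/2)=V$.

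\begin{lemma}\label{lem:compare}
Let $\vp$ and $\tilde\vp$ satisfy {\rm(A1)} and {\rm(A2)}. The norm $\tilde\vp$ may belong to other limit data with the same $k$, provided that $\tilde I(x)\subset I(x)$.
\begin{enumerate}
\item The function $D=\sup_{u\neq0}(\vp(u)-\tilde\vp(u))$ extends subharmonically to $\C$. If $\vol\vp=\vol\tilde\vp$, then $D=\sup_{u\ne0}|\vp(u)-\tilde\vp(u)|$.
\item The functions $S_1,S_2$ in {\rm(A1)} are unique up to order and integer multiples of $\chi$.
\item There is at most one admissible norm at $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tilde u_1,\tilde u_2$ be the basis dual to $\tilde\ell_1,\tilde\ell_2$. Then
\[ D=\max_{i,j}\bigl(S_i-\tilde S_j+\log|\ell_i(\tilde u_j)|_E\bigr).\]
Near a real point the $\ell_i(\tilde u_j)$ are Laurent polynomials, because $\tilde\cL(x)\subset\cL(x)$. By \eqref{eq:convex}, $D$ is subharmonic outside a finite set, and this set is removable by (A2). If the volumes agree, the adjugate formula for the inverse of $(\ell_i(\tilde u_j))$ shows that $D$ is symmetric in $\vp$ and $\tilde\vp$. This proves (1).

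For two representations of one norm, $\tilde S_j=\vp(\tilde u_j)$ equals some $S_i+m\chi$ on an open set, and hence identically. Comparing volumes gives $\tilde S_1+\tilde S_2\equiv S_1+S_2$ modulo $\Z\chi$. This proves (2).

For two admissible norms, $D\to0$ at infinity, so $D\le0$. Interchanging them proves (3).
\end{proof}

The second lemma is a local WKB statement. It says that only boundedly many powers of $q$ matter on a small disc.

\begin{lemma}\label{lem:wkb}
Let $F_N$ and $\cT_N$ be holomorphic $2\times2$ matrices on a disc about $E_0$, with
\[ F_N(E-\eps)=\cT_N(E)F_N(E),\qquad\|F_N\|\le e^{CN}.\]
Suppose that $\cT_N\to\cT$ uniformly, and that $\cT(E_0)$ has distinct non-zero eigenvalues. Given $K>0$, there is a smaller disc on which every subsequence has a further subsequence with the following property. There are matrices $X_N$, bounded together with their inverses, such that the rows of $X_NF_N$ are
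\[ e^{N\varsigma_{j,N}(E)}\bigl(c_{j,N}(q)+O(e^{-KN})\bigr),\qquad j=1,2 .\]
Here $\varsigma_{j,N}\to\varsigma_j$ are holomorphic functions of modulus at most $1$, and $e^{-k\varsigma_1'},e^{-k\varsigma_2'}$ are the two eigenvalues of $\cT$. The entries of $c_{j,N}$ are Laurent polynomials of bounded degree, with coefficients of modulus at most $e^{O(N)}$.
\end{lemma}

\begin{proof}
We may assume that $\cT(E_0)=\operatorname{diag}(\xi_1,\xi_2)$. Use the algebra norm
\[ \Bigl\|\sum f_m(E-E_0)^m\Bigr\|=\sum|f_m|r^m .\]
Fix a small $\eta>0$, and then $r$ such that $\|\cT_N-\cT(E_0)\|\le\eta$ for large $N$. Write $f^-(E)=f(E-\eps)$. Let $\mathcal P$ be the space of polynomials of degree at most $aN$, where $e^{ak/r}=1+\eta$, and let $[\,\cdot\,]$ denote Taylor truncation onto $\mathcal P$. On $\mathcal P$ we have $\|f^--f\|\le\eta\|f\|$.

Denote the entries of $\cT_N$ by $\cT_{ij}$, and put
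\[ \xi=\cT_{11}+f^-\cT_{21},\qquad \mathcal F(f)=\cT_{12}+f^-\cT_{22}-\xi f .\]
Then $(1,f^-)\cT_N=\xi\,(1,f)+(0,\mathcal F(f))$. On the ball $\|f\|\le\frac12$ in $\mathcal P$, the map
\[ f\mapsto f+[\mathcal F(f)]/(\xi_1-\xi_2)\]
has size and Lipschitz constant $O(\eta)$. So there is an $f$ in this ball with $[\mathcal F(f)]=0$. The operator $h\mapsto\int_0^1h(E-\eps x)\,dx$ is within $\eta$ of the identity on $\mathcal P$. Hence there is a polynomial $\varsigma$ with $\varsigma(E_0)=0$, $\|\varsigma'\|=O(1)$ and $N(\varsigma^--\varsigma)=[\log\xi]$.

Take $(1,f)$ as the first row of $X_N$, and construct the second row $(\tilde f,1)$ in the same way. Then $|\det X_N|\geq\frac34$. On a disc of radius $r'<r$, both $\mathcal F(f)$ and $\log\xi-[\log\xi]$ are $O((r'/r)^{aN})$. Along a subsequence, $(1,f)$ therefore converges to a left eigenvector of $\cT$, and $e^{-k\varsigma'}$ to its eigenvalue. Put $C'=C+2$ and $K'=2C'+3K+1$. If $r'$ is small, then on $|E-E_0|\le r'$ the row $c=e^{-N\varsigma}(1,f)F_N$ satisfies
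\[ |c|\le e^{C'N},\qquad|c^--c|\le e^{-K'N}.\]

It remains to approximate $c$ on $|E-E_0|\le r'/4$. Define
\[ a_m(E)=\frac1\eps\int_{E-\eps/2}^{E+\eps/2}c\,q^{-m}\,dE',\qquad\text{so that}\qquad|a_m'|\le Ne^{-K'N}|q|^{-m}.\]
Let $E_m^*=E_0-ir'/2$ for $m\geq0$, and $E_m^*=E_0+ir'/2$ for $m<0$. On the segment from $E_m^*$ to $E$, the function $|q|^{-m}$ is largest at $E$. Thus
\begin{align*}
 (a_m(E)-a_m(E_m^*))\,q(E)^m&=O(Ne^{-K'N}),\\
 |a_m(E_m^*)\,q(E)^m|&\le e^{C'N-\pi r'|m|N/(2k)} .
\end{align*}
By Cauchy's estimate, $c$ has Lipschitz constant $O(e^{C'N})$. Hence the Fej\'er mean $\sum_{|m|<J}(1-|m|/J)\,a_m(E)q(E)^m$ differs from $c(E)$ by $O(e^{C'N}J^{-1/2})$. Take $J=\lceil e^{2(C'+K)N}\rceil$, replace $a_m(E)$ by the constant $a_m(E_m^*)$, and discard the terms with $\pi r'|m|>2k(C'+K)$. The total error is $O(e^{-KN})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
Take a sequence on which $Z_N(z)$ is bounded. After passing to a subsequence, $T_N\to T$. Put $t=\tr T$ and $R=t^2/4-P$. By Proposition~\ref{prop:trace}, the set $\Sigma$ of zeros of $PR$ is finite.

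\emph{Step 1: the limit norm.} Let $E_0\notin\Sigma$. Let $F_N$ be the matrix of $Y_N$ in the standard basis if $E_0\notin\R$, and in the given basis of $\cL(E_0)$ if $E_0\in\R$. In the second case the zeros of $\pi_{E_0}(q)$ near $E_0$ are simple, and lie at points $m/N$ with $m\in M_N$. So $F_N$ is holomorphic, by \eqref{eq:cols}. Outside the discs of radius $1/(4N)$ about these zeros, $|\pi_{E_0}(q)|$ is bounded below. The maximum principle gives $\|F_N\|\le e^{CN}$.

This bound and \eqref{eq:det} give $\|F_N^{-1}\|\le e^{C_1N}$ at each non-real point of the disc for large $N$, with $C_1$ independent of the point. Apply Lemma~\ref{lem:wkb} with $\cT_N=T_N/\Pi_N$ and $K>C_1+1$. The error terms are then negligible in $\|Y_Nu\|$ for every $u\neq0$.

Any sequence in a finite-dimensional vector space has a subsequence of the form $\sum_ib_i(N)\ell_i$, with fixed vectors $\ell_i$ and $b_{i+1}/b_i\to0$. To see this, take a limiting direction, project along it, and use induction. Apply this to $c_{1,N}$ and $c_{2,N}$, and arrange that $N^{-1}\log|b_i|\to\beta_i\in[-\infty,\infty)$.

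Suppose that $u$ has Laurent polynomial coordinates in the chosen basis. The coefficient of $q^m$ in $\sum b_i\ell_i(u)$ is asymptotic to its first non-zero term. Different powers of $q$ contribute different exponential rates, unless $\Im E$ lies in a countable set. Outside that set,
\[ N^{-1}\log\Bigl|\sum_ib_i\,\ell_i(u)\Bigr|\to\max_i\bigl(\beta_i+\log|\ell_i(u)|_E\bigr).\]
General $u$ are handled by clearing denominators. Consequently $N^{-1}\log\|Y_Nu\|$ tends, for these $E$, to
\begin{equation}\label{eq:many}
 \vp_E(u)=\max_\alpha\bigl(S_\alpha(E)+\log|\ell_\alpha(u)|_E\bigr).
\end{equation}
There are finitely many terms. Each $S_\alpha$ is $\Re\varsigma_1$ or $\Re\varsigma_2$ plus a constant, and $\ell_\alpha\in\cL^*(E_0)$ if $E_0$ is real.

Cover $\C\setminus\Sigma$ by countably many such discs and take a diagonal subsequence. By continuity the formulas \eqref{eq:many} agree on overlaps. Property (A2) follows from $Y_N=O(e^{CN})$ and \eqref{eq:det}. Property (A3), with error $O(|E|^{-1/2})$, follows from \eqref{eq:apriori}. Here and throughout, the values of a norm at finitely many points $E$ are ignored.

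\emph{Step 2: two terms suffice.} Let $h=\vol\vp-V$. Hadamard's inequality and \eqref{eq:det} give $h\geq0$. Locally, $h$ is the maximum of the functions
\[ h_{\alpha\beta}=S_\alpha+S_\beta+\log|\det(\ell_\alpha,\ell_\beta)|_E-V \]
over pairs of independent forms. These functions are continuous and subharmonic. Near a real point $x$ this follows from \eqref{eq:convex} and \eqref{eq:harm}, because $\det(\ell_\alpha,\ell_\beta)/\pi_x$ is a Laurent polynomial. Further, $h$ is bounded near $\Sigma$ by (A2), and tends to $0$ at infinity by (A3). The maximum principle gives
\begin{equation}\label{eq:vol}\vol\vp=V.\end{equation}

Choose a pair with $h_{\alpha\beta}(E_0)=0$. As $h_{\alpha\beta}\le0$, it vanishes on the whole disc. So all other terms can be dropped from \eqref{eq:many}. If $E_0=x$ is real, then $\log|\det(\ell_\alpha,\ell_\beta)/\pi_x|_E$ is harmonic across $\R$. This quotient is then a monomial, which means that $\ell_\alpha,\ell_\beta$ is a basis of $\cL^*(x)$. Thus (A1) holds at every point outside $\Sigma$, and $\vp$ is admissible.

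\emph{Step 3: the curve.} Each of the two functions \eqref{eq:roots} is an eigenvalue of $T$. Their product is $P$, by \eqref{eq:vol} and \eqref{eq:Pi}, so they are the two eigenvalues. By Lemma~\ref{lem:compare}, the sum $t=y_1+y_2$ depends neither on the representation nor on the subsequence. This proves the convergence of $t_N$.
\end{proof}

The diagram $\Z_{<0}$ is $(k,k)$-cyclic, with $Y_N=\Psi$, and every point of $\C_k$ is good for it. Its admissible norm extends $\vp^0$ to the whole plane. We keep the notation $\vp^0$ for this extension.

\section{The density of zeros}\label{sec:density}

To differentiate the periods of the limiting curve we need its regularity in $z$.

\begin{proposition}\label{prop:lip}
The coefficients of $t$ are Lipschitz on the set of good points of any compact set $\cK\subset\C_k$.
\end{proposition}

The proof uses the following elementary fact.

\begin{lemma}\label{lem:ascent}
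Let $0\le a<b$. Suppose that near each point of a closed disc of radius $s$, a function $f$ is the maximum of finitely many $C^1$ functions, each of which is either flat ($|\nabla|\le a$) or steep ($|\nabla|\geq b$). If a steep function attains the maximum at the centre, then the oscillation of $f$ on the disc is at least $bs$.
\end{lemma}

\begin{proof}
Let $W$ be the set of points at which a steep function attains the maximum. Equivalently, $f$ has a directional derivative $\geq b$ there. This set is closed. Starting from a point of $W$ inside the disc and moving a short way along the steep gradient, we stay in $W$, since the flat functions grow more slowly. Let $E_1$ be the centre and let $b'<b$. It follows that the maximum of $f(E)-b'|E-E_1|$ on $W$ is attained on the boundary circle.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lip}]
All constants depend only on $\cK$ and the limit data. Let $z\in\cK$ be good, and put
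\[ d(E)=\sup_{u\neq0}\bigl|\vp_E(u)-\vp^0_E(u)-\tfrac12\Lambda(E)\bigr| .\]
By \eqref{eq:vol} and Lemma~\ref{lem:compare}, $d+\Lambda/2=\sup_u(\vp-\vp^0)$ is subharmonic on $\C$. Let
\[ r=\max\Bigl(r_0,\ \sup_{|E|> r_0}|E|^{1/2}d(E),\ |t_1|,\ |t_2|^{1/2},\dots,|t_g|^{1/g}\Bigr).\]
This number is finite by \eqref{eq:apriori}, but a priori it depends on $z$.

\emph{Step 1: the norm near infinity.} Let $A$ be a large constant, and let $\hat P=((-1)^pP)^{1/2}\sim\kappa^p$. For $|E|\geq Ar$, write $t=2\hat P\sinh\theta$ if $p$ is odd and $t=2\hat P\cosh\theta$ if $p$ is even. By Proposition~\ref{prop:trace}, we can take $\theta$ to be an odd holomorphic function of $\kappa$ with
\[ \theta-\theta^0=O(r|E|^{-3/2}).\]
This region contains no point of $\Sigma$, and by \eqref{eq:Pi} the roots of \eqref{eq:curve} are
\[ y=\Pi\,(\pm\kappa)^k\,e^{\pm\theta-k\partial\Lambda}.\]
The function $f=-\frac1k\int_\infty^E(\theta-\theta^0)\,dE$ is holomorphic and odd in $\kappa$, and vanishes at infinity.

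Narrow each of the sectors $\Omega_1,\Omega_2$ by $\pi/24$ on both sides. The resulting closed sectors still cover all directions. We claim that in each of them, for $|E|\geq2Ar$,
\begin{equation}\label{eq:standard}
 \vp=\tfrac12\Lambda+\max\bigl(S^0_1+\Re f+\log|\ell^0_1|,\ S^0_2-\Re f+\log|\ell^0_2|\bigr).
\end{equation}

Let $u^0_1,u^0_2$ be the basis dual to $\ell^0_1,\ell^0_2$. At the real points $x$ of the sector it is a basis of $\cL(x)$. By (A1), the function $D_1=\vp(u^0_1)-S^0_1-\Lambda/2$ is locally the maximum of finitely many harmonic functions
\[ X=S_i-S^0_1-\Lambda/2+m\chi .\]
Since $e^{-2k\partial S_1^0}=\kappa^ke^{\theta^0}$, the function $e^{-2k\partial X}$ is either $e^{\theta-\theta^0}$ or $(-1)^ke^{-\theta-\theta^0}$. This leaves two possibilities. Either $X-\Re f$ is constant, and then $|\nabla X|\le CA^{-1}|E|^{-1/2}$. Or else $|\nabla X|\geq c|E|^{-1/2}$, with $c>0$ independent of $A$. For even $k$ we use here that $z$ is bounded away from $0$.

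On the other hand $|D_1|\le d\le A^{-1}|E|^{1/2}$. Apply Lemma~\ref{lem:ascent} on the disc of radius $|E|/10$ about $E$, which lies in the original sector. If $A$ is large, no function of the second kind attains the maximum at $E$. So $D_1-\Re f$ is locally constant. It tends to $0$ at infinity, and therefore vanishes. In the same way $\vp(u^0_2)=S^0_2+\Lambda/2-\Re f$. By \eqref{eq:vol} the basis $u^0_1,u^0_2$ attains the volume, and \eqref{eq:orth} gives \eqref{eq:standard}. We now fix $A$.

\emph{Step 2: $r$ is bounded.} Let $F$ be holomorphic on $|\kappa|^2\geq s$ with $F(\infty)=0$, and let $\mathfrak m(F,s)$ be the mean of $|\Re F|$ on the boundary circle. The coefficient of $\kappa^{-j}$ in $F$ has modulus at most $2s^{j/2}\mathfrak m(F,s)$. Hence
\begin{equation}\label{eq:decay}
 |F|\le4\,\mathfrak m(F,s)\,(s/|E|)^{1/2}\quad(|E|\geq4s),\qquad \mathfrak m(F,64s)\le\tfrac12\mathfrak m(F,s).
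\end{equation}

Take $s=2Ar$. By \eqref{eq:standard}, $d=|\Re f|$ for $|E|\geq s$. The circular means of $d+\Lambda/2$ are non-decreasing, so
\[ \mathfrak m(f,s)\le\mathfrak m(f,64s)+\tfrac12\rho\log64 .\]
By \eqref{eq:decay}, $\mathfrak m(f,s)\le C$, and $|f|\le C(r/|E|)^{1/2}$ for $|E|\geq4s$. For $r_0<|E|\le4s$, the maximum principle gives $d\le C+\frac12\rho\log(4s/|E|)$. Therefore $|E|^{1/2}d\le Cr^{1/2}$ for all $|E|> r_0$.

Cauchy's estimate gives $\theta-\theta^0=-k\,df/dE=O(1/r)$ on $|E|=8s$. On this circle, replacing $\theta$ by $\theta^0$ changes $t$ by $O(r^{g-1/2})$, for both parities of $p$. The resulting function does not involve $r$, and each of its Laurent coefficients is bounded on $\cK$. Hence $|t_j|\le Cr^{j-1/2}$ for $1\le j\le g$. Altogether $r\le r_0+Cr^{1-1/(2g+2)}$, and so $r\le C$.

\emph{Step 3: comparison of two points.} We can now fix $s$ such that \eqref{eq:standard} holds on $|E|\geq s$ for all good $z\in\cK$. For two such points $z,z'$, the function $D=\sup_u(\vp^{z}-\vp^{z'})$ is subharmonic on $\C$. On $|E|\geq s$ it equals $|\Re F|$, where
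\[ F=\int_{z'}^z2\kappa\sqrt{1+\zeta^2/\kappa^2}\,d\zeta+f^{z}-f^{z'}=2(z-z')\kappa+F_1,\qquad F_1(\infty)=0 .\]
Monotonicity of the circular means of $D$ gives
\[ \mathfrak m(F_1,s)\le\mathfrak m(F_1,64s)+C|z-z'|,\]
and \eqref{eq:decay} gives $\mathfrak m(F_1,s)\le C|z-z'|$. Therefore $\theta^z-\theta^{z'}=-k\,dF/dE=O(|z-z'|)$ on $|E|=8s$. The same bound follows for the coefficients of $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:lip}, $t$ extends from the good points to a locally Lipschitz function on $\C_k$.

(1) For fixed $b$, Theorem~\ref{thm:norm} shows that $\mathbf 1_{\{Z_N\le b\}}(t_N-t)\to0$ almost everywhere. Within a compact set, $\{Z_N>b\}$ has area $O(1/b)$, uniformly in $N$. This proves convergence in measure.

(2) Let $z$ be good. The function $S_j-\Re(2E\,\partial S_j)$ is unchanged when a multiple of $\chi$ is added to $S_j$. By Lemma~\ref{lem:compare}, it is therefore single-valued on the part of \eqref{eq:curve} over $\C\setminus\Sigma$. By \eqref{eq:roots}, its differential is $\frac1k\Re\bigl(E\,d\log(y/\Pi)\bigr)$. The periods of $E\,d\log\Pi$ are imaginary, because the zeros of $\Pi$ are real. This proves (2) for good $z$. It follows for all $z\in\C_k$ by continuity.

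(3) Let $\cC$ be given by the formulas of Proposition~\ref{prop:trace}, with $t$ in place of $t_N$ and no error term. By (1) and the $L^{3/2}$ bound, $\cC_N\to\cC$ in $L^1_{\rm loc}(\C)$. Thus $\nu_N=\pi^{-1}\partial_{\bar z}\cC_N$ converges as a distribution. By Lemma~\ref{lem:tight}, it converges against bounded continuous functions, and the limit has mass $m_0$ at the origin. Since $\cC$ is locally Lipschitz on $\C_k$, it remains to prove that $\partial_{\bar z}\cC=\pi\varpi$ almost everywhere.

Partition $\C_k$ into finitely many Borel sets, according to the multiplicities of the zeros of $R$ and the orders of $R$ and $t$ at the points $e_i$. Almost every $z$ is a point of differentiability of $t$ and a density point of its set. Fix such a point, and let a dot denote the derivative in any real direction. This derivative can be computed along a sequence within the same set.

Let $\mathcal X$ be the compact Riemann surface of $\sqrt R$. It has a single point $\infty$ over $E=\infty$, with local parameter $1/\kappa$. We claim that the differential
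\[ \frac{\dot y}y\,dE=\frac{\dot t\,dE}{2\sqrt R},\qquad y=\frac t2+\sqrt R,\]
is regular on $\mathcal X\setminus\{\infty\}$. Let $E_1$ be a zero of $R$ of order $m$. We must show that $\dot t$ vanishes there to order at least $\lfloor m/2\rfloor$. Along the sequence this zero moves without splitting, so $\dot R=t\dot t/2$ vanishes to order at least $m-1$. This suffices if $t(E_1)\neq0$. If $t$ has a zero of order $j\geq1$ at $E_1$, then $E_1$ is one of the $e_i$, and both $j$ and $m$ are constant along the sequence. Then $\dot t$ vanishes to order at least $\max(j,m-j)\geq m/2$. The claim follows.

Consequently the differentials
\[ \eta_1=\frac{\partial_zt\,dE}{2\sqrt R},\qquad\eta_2=\frac{\partial_{\bar z}t\,dE}{2\sqrt R}\]
are regular on $\mathcal X\setminus\{\infty\}$. Choose the sign of $\kappa$ so that $\sqrt R\sim B_0\kappa^{2g+1}$. By Proposition~\ref{prop:trace}, $\partial_zt_0=2kB_0$, $\partial_{\bar z}t_0=0$ and $\partial_{\bar z}t_1=\frac12kB_0\,\partial_{\bar z}\cC$. Hence
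\[ \eta_1=\bigl(-2k+O(\kappa^{-2})\bigr)\,d\kappa,\qquad \eta_2=\bigl(\tfrac12k\,\partial_{\bar z}\cC+O(\kappa^{-2})\bigr)\,d(1/\kappa).\]
Differentiating (2) and integrating by parts gives $\Re\oint(\dot y/y)\,dE=0$ for every cycle and every direction. Equivalently, $\eta_1+\bar\eta_2$ has no periods. So $\eta_1+\bar\eta_2=dH$ for a function $H$ on $\mathcal X\setminus\{\infty\}$, with $H=-2k\kappa+O(1)$.

For a holomorphic differential $\omega$ on $\mathcal X$, let $\omega(\infty)$ be the value of $\omega/d(1/\kappa)$ at infinity, and let $\|\omega\|^2=\frac i2\int\omega\wedge\bar\omega$. Stokes' theorem, on the complement of a small disc about $\infty$, gives
\[ \frac i2\int_{\mathcal X}\omega\wedge\bar\eta_2=\frac i2\int_{\mathcal X}\omega\wedge dH=\frac i2\cdot2\pi i\cdot(-2k)\,\omega(\infty)=2\pi k\,\omega(\infty).\]
Thus $\eta_2/(2\pi k)$ is the Bergman reproducing kernel at $\infty$. Evaluating it at $\infty$, we obtain
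\[ \frac1\pi\,\partial_{\bar z}\cC=4\sup_{\|\omega\|\le1}|\omega(\infty)|^2 .\]
The right side is zero if $\mathcal X$ has genus $\gamma=0$. If $\gamma\geq1$, the differentials with $|\omega(\infty)|=1$ are the unimodular multiples of $a(E)\,dE/(2\sqrt{Q_z})$, with $a$ monic of degree $\gamma-1$. For these, $\|\omega\|^2=\frac12\int_\C|a|^2|Q_z|^{-1}dA$. This is \eqref{eq:density}.
\end{proof}

The number of zeros of $R$ of odd multiplicity cannot drop under a small perturbation. So the set where the limiting curve has positive genus is open, and it is the region filled by the zeros. All diagrams of one cycle have the same limit data. Hence the $p$ polynomials whose zeros give the poles of a rational solution share the distribution $\nu$.

\section{Examples and extensions}\label{sec:ex}

If $k$ is odd, then $t$ is continuous and odd in $z$. So $t(E;0)=0$, and the limiting curve at the origin is $y^2=-P(E)$.

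\subsection{Painlev\'e IV}
For the generalized Hermite polynomials with degrees in $[aN,(a+b)N)$, we have $p=3$, $k=1$ and
\[ P=E(E-a)(E-a-b),\qquad t=2z(a-E)+\tfrac12\cC(z).\]
The integral $\int dE/\sqrt P$ maps the upper half-plane onto a rectangle, and \eqref{eq:density} gives
\[ \varpi(0)=\frac{a+b}{\mathbf K\bigl(\frac a{a+b}\bigr)\,\mathbf K\bigl(\frac b{a+b}\bigr)},\]
where $\mathbf K(m)$ is the complete elliptic integral with parameter $m$. After rescaling, this agrees with the lattice spacings at the origin found in \cite{MR}.

\subsection{Dilations of a Young diagram}
Let $\lambda$ be a partition with $g\geq1$ distinct parts. Its Maya diagram is
\[ (-\infty,\beta_0)\cup[\beta_1,\beta_2)\cup\dots\cup[\beta_{2g-1},\beta_{2g}),\qquad0=\beta_0<\dots<\beta_{2g}.\]
Replacing each box of $\lambda$ by an $N\times N$ square multiplies the $\beta_i$ by $N$. This gives a cyclic sequence with $p=2g+1$, $k=1$ and $e_i=\beta_i$, and so a sequence of rational solutions of the $A_{2g}$ system.

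\begin{corollary}
For the dilations of any non-empty Young diagram $\lambda$, the measures $\nu_N$ converge to a measure of mass $|\lambda|$ with a locally bounded density. Near the origin the limiting curve has genus $g$. The density at the origin is given by \eqref{eq:density} with $Q_0=\prod_i(E-\beta_i)$.
\end{corollary}

\subsection{Sequences that are not cyclic}
The constants in Lemmas~\ref{lem:Lp} and \ref{lem:tight} do not depend on $p$ or $k$. This allows both to tend to infinity.

\begin{corollary}
Let $M_N$ be bounded diagrams. Suppose that for every $\eta>0$ there is a cyclic sequence $M_N'$, bounded with the same $L$, such that $\limsup|M_N\triangle M'_N|/N\le\eta$. Then $\nu_{M_N}$ converges against bounded continuous functions.
\end{corollary}

\begin{proof}
By \eqref{eq:w} and Lemma~\ref{lem:Lp}, one flip changes $\cC_M$ by $O(1/N)$ in $L^1(\cK)$, for each compact $\cK$. Since every $\cC_{M'_N}$ converges in $L^1_{\rm loc}$, the sequence $\cC_{M_N}$ is Cauchy there. Lemma~\ref{lem:tight} gives tightness.
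\end{proof}

The corollary applies whenever $N^{-1}\sum_j\delta_{m_j/N}$ tends to $\mathbf 1_B\,dx$ for a measurable set $B$, since $B$ can be approximated by finite unions of intervals. It also applies to the Wronskian of the $H_m$ with $m<N$ squarefree, since the squarefree integers can be approximated in density by periodic sets.

Some hypothesis of this kind is necessary, because the limit shape of the Young diagram does not in general determine the zeros.

\begin{example}
Take first the degrees $m<4N$ with $m$ odd, and then those with $m\equiv2,3\pmod4$. Both sequences have the same triangular limit shape. In the first case $\tau_M$ is a power of $z$, and $\nu=2\delta_0$. In the second case $m_0=0$, and by Theorem~\ref{thm:main} the measure $\nu$ is absolutely continuous.
\end{example}

\end{document}
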